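# A short proof that Hausdorff ccc Boolean algebras carry Maharam submeasures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balcar, Główczyński and Jech proved that a complete Boolean algebra carries a strictly positive Maharam submeasure exactly when it is ccc and its sequential topology is Hausdorff. We give a short proof of their theorem, including all six of its equivalent conditions, that uses neither weak distributivity nor the Fréchet property. The main step needs no chain condition: in any $\sigma$-complete algebra, an element can be separated from $\mathbf 0$ by open sets if and only if some Maharam submeasure is positive on it.

## 1. Introduction

This note concerns the passage from a separation axiom for the sequential topology of a Boolean algebra to a continuous submeasure on that algebra. The subject goes back to Maharam's work [Ma] on the characterization of measure algebras.

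We first fix the terminology. A *submeasure* on a Boolean algebra $B$ is a function $\mu:B\to[0,\infty)$ such that

(i) $\mu(\mathbf 0)=0$;

(ii) $a\le b$ implies $\mu(a)\le\mu(b)$;

(iii) $\mu(a\vee b)\le\mu(a)+\mu(b)$.

It is *strictly positive* if it vanishes only at $\mathbf 0$. When $B$ is $\sigma$-complete, $\mu$ is a *Maharam submeasure* if $\mu(a_n)\to0$ for each decreasing sequence with meet $\mathbf 0$. An *antichain* is a set of pairwise disjoint nonzero elements, and $B$ is *ccc* if all its antichains are countable.

Maharam showed that a complete algebra has a strictly positive Maharam submeasure if and only if its sequential topology $\tau_s$ is metrizable. Balcar, Główczyński and Jech [BGJ, Theorem 5.1] weakened metrizability to "ccc and Hausdorff", and gave three further equivalent conditions.

Their proof has the following stages (the numbers refer to [BGJ]). A Hausdorff algebra is weakly distributive (4.2). With ccc, this makes the topology Fréchet (3.4, 3.5), so that $\mathbf 0$ has a base of downward closed neighborhoods (3.1). For these neighborhoods, a recursive construction gives inclusions $V\vee V\vee V\subseteq U\vee U$ (4.11). From them one obtains, in turn, countably many neighborhoods whose closures meet in $\{\mathbf 0\}$ (5.8), the joint continuity of $\vee$ (5.7), and a countable base at $\mathbf 0$ (5.10). The submeasure is then defined by a dyadic construction (5.11).

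The decomposition theorem of [BJP] rests on these results. To our knowledge, the later accounts in [BaJe] and [Fr, §393] also go through weak distributivity and the Fréchet property. Jech [Je] constructs submeasures quickly, but from the hypothesis that the topology is uniformly Fréchet.

Our aim is to show that most of these stages can be omitted. We keep the recursive construction of [BGJ, Lemma 4.11], and observe that the neighborhoods in it need not be downward closed. Only the set in which the joins are to land must be downward closed, and suitable sets are available in every $\sigma$-complete algebra. This removes everything that precedes the construction. Next, we do not look for a neighborhood base. Iterating the construction gives at once a Maharam submeasure that is positive at one prescribed element, and the chain condition is then used only to add up countably many such submeasures.

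As a by-product we obtain a description of the Hausdorff property without any chain condition (Corollary 3.3), which we have not found in the literature. The theorem of [BGJ] is Theorem 4.1 below. No result of the cited papers is assumed.

## 2. Sequential topology

In this section and the next, $B$ is a $\sigma$-complete Boolean algebra.

**2.1. Definition.** For a sequence $\{a_n\}$ in $B$ put
$$\overline{\lim}\,a_n=\bigwedge_m\bigvee_{n\ge m}a_n,\qquad \underline{\lim}\,a_n=\bigvee_m\bigwedge_{n\ge m}a_n .$$
We write $a_n\to a$, and call $a$ the *limit* of the sequence, if both elements equal $a$.

**2.2.** The following rules are standard consequences of the distributive laws.

(i) $\overline{\lim}\,(a_n\vee b_n)=\overline{\lim}\,a_n\vee\overline{\lim}\,b_n$.

(ii) $a_n\to a$ if and only if $\overline{\lim}\,(a_n\vartriangle a)=\mathbf 0$.

(iii) Limits are preserved by the Boolean operations and by passing to subsequences.

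(iv) An increasing sequence converges to its join, a decreasing sequence to its meet, and a pairwise disjoint sequence to $\mathbf 0$.

**2.3. The topology $\tau_s$.** A subset of $B$ is *closed* if it contains the limit of each convergent sequence of its elements. This defines the *sequential topology* $\tau_s$. A sequence whose limit lies in an open set is eventually in that set, and $\tau_s$ is the largest topology with this property. We write $\mathcal N_0$ for the family of open sets containing $\mathbf 0$.

A map that preserves limits is continuous. So for fixed $a$, the maps sending $x$ to $a\vee x$, $a\wedge x$, $a-x$, $x-a$ and $a\vartriangle x$ are continuous. The last one is its own inverse, hence a homeomorphism. Therefore $\tau_s$ is Hausdorff if and only if each $b\ne\mathbf 0$ lies outside $cl(U)$ for some $U\in\mathcal N_0$.

A set $W$ is *downward closed* if $x\le w\in W$ implies $x\in W$. For example,
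$$W_b=\{x: b\not\le x\}$$
is downward closed and open. For $A,C\subseteq B$ let
$$A\vee C=\{a\vee c:a\in A,\ c\in C\},\qquad A+C=\{x: x\le a\vee c\text{ for some }a\in A,\ c\in C\}.$$
The operation $+$ is associative and preserves inclusions.

**Lemma 2.4.** *If $V\in\mathcal N_0$, then $V+V$ is downward closed, is open, and contains $cl(V)$.*

*Proof.* The first assertion is clear. Let $x\le u\vee v$ with $u,v\in V$. The open set $\{y: u\vee(y-x)\in V\}$ contains $x$. Each of its elements $y$ satisfies $y\le\bigl(u\vee(y-x)\bigr)\vee v$, and so belongs to $V+V$. Thus $V+V$ is open.

If $x\in cl(V)$, then the open set $\{y: x-y\in V\}$, which contains $x$, contains some $v\in V$. Hence $x\le(x-v)\vee v$ belongs to $V+V$. ∎

**Lemma 2.5.** *Let $\mu$ be a Maharam submeasure on $B$.*

(a) *If $a_n\to a$ then $\mu(a_n\vartriangle a)\to0$. In particular, $\mu$ is $\tau_s$-continuous.*

(b) *$\mu(\bigvee_n a_n)\le\sum_n\mu(a_n)$ for every sequence $\{a_n\}$.*

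(c) *In a pairwise disjoint family, only countably many elements have positive submeasure.*

*Proof.* For (a), the elements $\bigvee_{k\ge n}(a_k\vartriangle a)$ decrease to $\mathbf 0$, and $|\mu(a_n)-\mu(a)|\le\mu(a_n\vartriangle a)$. For (b), apply (a) to the finite joins $a_0\vee\dots\vee a_n$. For (c), by (a) and 2.2(iv) only finitely many elements of the family have submeasure above any given $\varepsilon>0$. ∎

## 3. Separation by submeasures

The following theorem is the source of all our submeasures.

**Theorem 3.1.** *Let $W\subseteq B$ be open and downward closed, and suppose that $cl(U)\subseteq W$ for some $U\in\mathcal N_0$. Then there is a Maharam submeasure $\mu:B\to[0,1]$ that equals $1$ outside $W$.*

We begin with a lemma. Its proof adapts that of [BGJ, Lemma 4.11], where the space is Fréchet, $U$ is downward closed and $W=U\vee U$.

**Lemma 3.2.** *Under the hypotheses of Theorem 3.1, there is a $V\in\mathcal N_0$ with $V+V+V\subseteq W$.*

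*Proof.* Suppose not. As $W$ is downward closed, every member of $\mathcal N_0$ then contains three elements whose join is outside $W$. Let $U_0=U$. Given $U_n\in\mathcal N_0$, choose $x_n,y_n,z_n\in U_n$ with $x_n\vee y_n\vee z_n\notin W$, and put
$$U_{n+1}=\{v\in U_n:\ x_n\vee v,\ y_n\vee v,\ z_n\vee v\in U_n\}.$$
This set is open and contains $\mathbf 0$. Let $K=\bigcap_n cl(U_n)$, so that $\mathbf 0\in K\subseteq W$.

We claim that $c\in K$ implies $(\overline{\lim}\,x_n)\vee c\in K$. By continuity, $v\mapsto x_n\vee v$ maps $cl(U_{n+1})$ into $cl(U_n)$. Starting from $c\in cl(U_{p+1})$ and applying these maps for $n=p,p-1,\dots,m$, we get
$$x_m\vee\dots\vee x_p\vee c\in cl(U_m)\qquad(m\le p).$$
Letting $p\to\infty$ gives $\bigl(\bigvee_{n\ge m}x_n\bigr)\vee c\in cl(U_m)$. Since the closed sets $cl(U_m)$ decrease, letting $m\to\infty$ proves the claim.

The same holds for $\{y_n\}$ and $\{z_n\}$. Three applications, starting from $c=\mathbf 0$, show that
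$$w=\overline{\lim}\,x_n\vee\overline{\lim}\,y_n\vee\overline{\lim}\,z_n\in K\subseteq W.$$
By 2.2(i), $w$ is the limit of the decreasing sequence $w_m=\bigvee_{n\ge m}(x_n\vee y_n\vee z_n)$. Since $W$ is open, some $w_m$ is in $W$. Since $W$ is downward closed, $x_m\vee y_m\vee z_m\in W$, contrary to the choice of these elements. ∎

*Proof of Theorem 3.1.* Choose $V_1\in\mathcal N_0$ with $V_1+V_1+V_1\subseteq W$. Given $V_n$, Lemma 2.4 allows us to apply Lemma 3.2 with $V_n+V_n$ in place of $W$ and $V_n$ in place of $U$. Intersecting the resulting neighborhood with $V_n$, we obtain $V_{n+1}\in\mathcal N_0$ such that
$$V_{n+1}\subseteq V_n,\qquad V_{n+1}+V_{n+1}+V_{n+1}\subseteq V_n+V_n .$$
By induction on $k$, we have $(V_1+\dots+V_k)+V_k+V_k\subseteq W$. In particular,
$$V_1+\dots+V_k\subseteq W\qquad\text{for all }k. \tag{1}$$

We now use the familiar definition of a submeasure by weighted covers. Let $\mu(a)$ be the infimum of the number $1$ and of all sums
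$$\frac1{n_1}+\dots+\frac1{n_k}\qquad\text{such that } a\le a_1\vee\dots\vee a_k\text{ for some } a_i\in V_{n_i}.$$
The function $\mu$ is monotone, and it is subadditive because two covers can be put together. Also $\mu\le 1/n$ on $V_n$. The set $V_n$ contains $\mathbf 0$ and almost all terms of any sequence decreasing to $\mathbf 0$, so $\mu$ is a Maharam submeasure.

Suppose $\mu(a)<1$. Take a cover of $a$ whose sum is less than $1$, arranged so that $n_1\le\dots\le n_k$. For each $i\le k$,
$$\frac i{n_i}\le\frac1{n_1}+\dots+\frac1{n_i}<1 .$$
Thus $n_i>i$, and $a_i\in V_{n_i}\subseteq V_i$. By (1), $a\in W$. ∎

**Corollary 3.3.** *For $b\in B$ the following are equivalent:*

(a) *$b\notin cl(U)$ for some $U\in\mathcal N_0$;*

(b) *$\mu(b)>0$ for some Maharam submeasure $\mu$ on $B$.*

*Hence $(B,\tau_s)$ is Hausdorff if and only if* (b) *holds for every $b\neq\mathbf 0$.*

*Proof.* Assume (a), and let $U'=\{x: x\wedge b\in U\}\in\mathcal N_0$. If $x\in cl(U')$, then $x\wedge b\in cl(U)$, so $x\wedge b\ne b$. Thus $cl(U')\subseteq W_b$, and Theorem 3.1 gives a Maharam submeasure with $\mu(b)=1$.

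If (b) holds, then $U=\{x:\mu(x)<\mu(b)/2\}$ witnesses (a), by Lemma 2.5(a). ∎

## 4. Metrizability

From now on $B$ is a complete Boolean algebra.

**Theorem 4.1** (Balcar, Główczyński and Jech). *The following conditions on $B$ are equivalent:*

(i) *$B$ is ccc and $\tau_s$ is Hausdorff;*

(ii) *there are $U_n\in\mathcal N_0$, $n\in\omega$, with $\bigcap_n cl(U_n)=\{\mathbf 0\}$;*

(iii) *$\vee$ is continuous at $(\mathbf 0,\mathbf 0)$, that is, each $V\in\mathcal N_0$ contains $U\vee U$ for some $U\in\mathcal N_0$;*

(iv) *$\tau_s$ is regular;*

(v) *$\tau_s$ is metrizable;*

(vi) *there is a strictly positive Maharam submeasure on $B$.*

The main implication, from (i) to (vi), follows from Corollary 3.3 and a routine exhaustion argument.

**Lemma 4.2.** *Suppose that $B$ is ccc and that for each $b\ne\mathbf 0$ there is a Maharam submeasure $\mu$ with $\mu(b)>0$. Then* (vi) *holds.*

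*Proof.* Let $P$ be the set of all $c\ne\mathbf 0$ for which some Maharam submeasure is positive on every nonzero $x\le c$. Given $b\neq\mathbf 0$, choose $\mu$ with $\mu(b)>0$, and let $A$ be maximal among the antichains of $\mu$-null elements below $b$. As $A$ is countable, $\mu(\bigvee A)=0$. So $c=b-\bigvee A$ is nonzero, and $c\in P$ by the maximality of $A$.

Thus every nonzero element lies above a member of $P$, and there is a countable antichain $\{c_n\}\subseteq P$ with join $\mathbf 1$. Let $\mu_n$ witness $c_n\in P$, scaled so that $\mu_n(\mathbf 1)=1$. The series $\sum_n2^{-n}\mu_n$ converges uniformly, so its sum is a Maharam submeasure. The sum is strictly positive because each nonzero element meets some $c_n$. ∎

The next lemma is due to Maharam [Ma].

**Lemma 4.3.** *If $\mu$ is a strictly positive Maharam submeasure on $B$, then the metric $\rho(a,b)=\mu(a\vartriangle b)$ induces $\tau_s$.*

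*Proof.* By Lemma 2.5(a), every $\rho$-closed set is $\tau_s$-closed. Conversely, let $A$ be $\tau_s$-closed and let $a$ be in the $\rho$-closure of $A$. Choose $a_n\in A$ with $\rho(a_n,a)\le2^{-n}$. By Lemma 2.5(b),
$$\mu\bigl(\overline{\lim}\,(a_n\vartriangle a)\bigr)\le\sum_{n\ge m}2^{-n}\qquad\text{for every }m.$$
Strict positivity and 2.2(ii) give $a_n\to a$, so $a\in A$. ∎

Conditions (iii) and (iv) are handled together by a second application of Theorem 3.1. As in [BGJ, Lemma 4.6], the chain condition comes from Ulam's matrix [Ul].

**Lemma 4.4.** *Suppose that every downward closed $W\in\mathcal N_0$ contains $cl(U)$ for some $U\in\mathcal N_0$. Then* (i) *holds.*

*Proof.* Taking $W=W_b$ for $b\neq\mathbf 0$ shows that $\tau_s$ is Hausdorff. Suppose that $\{e_\beta:\beta<\omega_1\}$ is an uncountable antichain, and let
$$F=\{x: e_\beta\le x\text{ for all but countably many }\beta\}.$$
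This set is upward closed, is closed under countable meets, and omits $\mathbf 0$. In particular it is closed under limits, so its complement is a downward closed member of $\mathcal N_0$. By Theorem 3.1, some Maharam submeasure $\mu$ equals $1$ on $F$.

For each $\beta<\omega_1$ fix an injection $f_\beta:\beta\to\omega$, and for $\alpha<\omega_1$ and $n\in\omega$ put
$$a_{\alpha n}=\bigvee\{e_\beta:\ \beta>\alpha,\ f_\beta(\alpha)=n\}.$$
For fixed $n$, the elements $a_{\alpha n}$ are pairwise disjoint, because each $f_\beta$ is injective. By Lemma 2.5(c), only countably many pairs $(\alpha,n)$ have $\mu(a_{\alpha n})>0$. So there is an $\alpha$ with $\mu(a_{\alpha n})=0$ for all $n$. But $\bigvee_n a_{\alpha n}=\bigvee_{\beta>\alpha}e_\beta$ belongs to $F$, which contradicts Lemma 2.5(b). ∎

*Proof of Theorem 4.1.* Corollary 3.3 and Lemma 4.2 show that (i) implies (vi).

Assume (vi). Lemma 4.3 gives (v). It also gives (iii), since the join of two elements of the ball $\{x:\mu(x)<\varepsilon/2\}$ lies in the ball $\{x:\mu(x)<\varepsilon\}$. Condition (v) clearly implies (ii) and (iv). It remains to derive (i) from each of (ii), (iii) and (iv).

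Assume (ii). The space is Hausdorff by 2.3. Each member of an antichain lies outside some $U_n$, and by 2.2(iv) only finitely many members lie outside any one $U_n$. So every antichain is countable.

Finally, let $W\in\mathcal N_0$ be downward closed. Under (iv), $W$ contains the closure of a member of $\mathcal N_0$. Under (iii), choose $U\in\mathcal N_0$ with $U\vee U\subseteq W$; then $cl(U)\subseteq U+U\subseteq W$ by Lemma 2.4. In both cases Lemma 4.4 gives (i). ∎

We end by noting that the decomposition theorem of Balcar, Jech and Pazák [BJP] is also obtained without weak distributivity. Write $B\restriction d$ for the algebra $\{x:x\le d\}$.

**Corollary 4.5.** *If $B$ is ccc, there is a $d\in B$ such that $B\restriction(-d)$ carries a strictly positive Maharam submeasure and every nonempty open subset of $(B\restriction d,\tau_s)$ is topologically dense.*

*Proof.* The elements on which all Maharam submeasures vanish form a $\sigma$-ideal. By ccc, this ideal is $B\restriction d$ for some $d$, and Lemma 4.2 applies to $B\restriction(-d)$.

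Let $U$ be an open neighborhood of $\mathbf 0$ in $B\restriction d$. The map $x\mapsto x\wedge d$ from $B$ to $B\restriction d$ is continuous and fixes every $x\le d$. By Corollary 3.3, the closure of the preimage of $U$ contains $B\restriction d$. Hence $U$ is dense in $B\restriction d$. Every nonempty open subset of $B\restriction d$ is a translate of such a $U$. ∎
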